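\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\poly}{\mathrm{poly}}

\title{Tight Bounds for Light, Reliable Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{oblivious $\nu$-reliable spanner} of an $n$-point metric space is a random graph that, after any fixed set $B$ of points is deleted, still approximates the distances among the remaining points, apart from $\nu|B|$ of them in expectation. Filtser, Gitlitz and Neiman bounded the lightness of such spanners for $k$-HSTs and for doubling metrics, up to factors polynomial in $\log\log n$ and $\log\frac1\nu$. We close both gaps.

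For $k$-HSTs with any fixed $k>1$, the optimal lightness is $\Theta(\nu^{-2}\log\log(\nu n))$. The upper bound has stretch $2+\frac2{k-1}$, and the lower bound holds for every finite stretch. In particular, the lightness must grow with $n$. For doubling metrics we obtain stretch $1+\eps$ and lightness $\eps^{-O(\ddim)}\nu^{-2}\log(\nu n)$, which matches the known lower bound for fixed $\eps$ and $\ddim$.

The same spanners have the optimal number of edges, $O(n/\nu)$ for fixed $\eps$ and $\ddim$. This answers a question of Buchin, Har-Peled and Ol\'ah, which was open in the Euclidean plane even without a weight requirement. For general metrics, we reduce the stretch at lightness $\approx\nu^{-2}n^{1/t}$ from $12t+\eps$ to $4t-3+\eps$.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A $t$-\emph{spanner} of a finite metric space $(X,d)$ is a weighted graph $H$ on $X$ whose shortest path metric satisfies $d\le d_H\le t\cdot d$. Besides its \emph{stretch} $t$, a spanner is judged by its \emph{size}, the number of edges, and by its \emph{lightness}, the total weight divided by the weight of a minimum spanning tree (MST).

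Bose, Dujmovi\'c, Morin and Smid \cite{BDMS13} asked for spanners that remain useful however many points fail. A sparse graph cannot protect every surviving point, so one allows collateral damage that depends on the number of failures. We use the following version of this notion, due to Buchin, Har-Peled and Ol\'ah \cite{BHO20}.

\begin{definition}[Oblivious reliable spanner]\label{def:rel}
An \emph{oblivious $\nu$-reliable $t$-spanner} of $(X,d)$ is a random weighted graph $H$ on $X$, with $d_H\ge d$, that has the following property. For every fixed \emph{attack} $B\subseteq X$ there is a set $B^+\supseteq B$, depending on $H$, such that $\E|B^+\setminus B|\le\nu|B|$ and
\[
d_{H\setminus B}(u,v)\le t\cdot d(u,v)\qquad\text{for all }u,v\notin B^+.
\]
Its size and lightness are the maxima over the support of the distribution.
\end{definition}

For points in $\mathbb{R}^d$ and fixed $d,\eps,\nu$, the $(1+\eps)$-spanner of \cite{BHO20} has $n\cdot\tilde O((\log\log n)^2)$ edges. On the line a linear number suffices, and \cite{BHO20} ask whether the $\log\log n$ factors can also be avoided in higher dimensions. Filtser and Le \cite{FL22} extended the Euclidean bound to doubling metrics. For general metrics they obtained stretch $8t+\eps$ with $\approx\nu^{-1}n^{1+1/t}$ edges, improving on Har-Peled, Mendel and Ol\'ah \cite{HMO21}.

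The weight of reliable spanners was first studied by Filtser, Gitlitz and Neiman \cite{FGN24}. Their central result is a spanner for $k$-HSTs of lightness $\tilde O(\nu^{-1}\log\log n)^2$. From it they derive lightness $\eps^{-O(\ddim)}\tilde O(\nu^{-2}\log n)$ for doubling metrics, as well as results for general and minor-free metrics. They also prove lower bounds of $\Omega(\nu^{-2})$ for HSTs and $\Omega(\nu^{-2}\log(\nu n))$ for the path. It is natural to guess that both lower bounds are tight. We show that this guess is right for doubling metrics and wrong for HSTs.

\subsection{Our Results}
Table~\ref{tab:results} compares our bounds with the earlier ones. Throughout, $2/n\le\nu\le1/2$ and
\[
\psi_k=\log\bigl(2+\log_{2k}(\nu n)\bigr).
\]

\begin{table}[t]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|l|}\hline
Family & Stretch & Lightness & Size & Ref\\\hline
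$k$-HST & $2+\frac2{k-1}$ & $\tilde O(\nu^{-1}\log\log n)^2$ & $n\cdot\tilde O(\nu^{-1}\log\log n)^2$ & \cite{FGN24}\\
 & $<\infty$ & $\Omega(\nu^{-2})$ & -- & \cite{FGN24}\\
 & $2+\frac2{k-1}$ & $O(\nu^{-2}\psi_k)$ & $O(n/\nu)$ & Thm.~\ref{thm:hst}\\
 & $<\infty$ & $\Omega(\nu^{-2}\psi_k)$ & -- & Thm.~\ref{thm:lb}\\\hline
Doubling & $1+\eps$ & -- & $n\cdot\tilde O(\nu^{-1}(\log\log n)^2)$ & \cite{BHO20,FL22}\\
 & $1+\eps$ & $\tilde O(\nu^{-2}\log n)$ & $n\cdot\tilde O(\nu^{-1}\log\log n)^2$ & \cite{FGN24}\\
 & $<\infty$ & $\Omega(\nu^{-2}\log(\nu n))$ & -- & \cite{FGN24}\\
 & $1+\eps$ & $O(\nu^{-2}\log(\nu n))$ & $O(n/\nu)$ & Thm.~\ref{thm:dbl}\\\hline
General & $8t+\eps$ & -- & $\nu^{-1}n^{1+1/t}$ & \cite{FL22}\\
 & $12t+\eps$ & $\nu^{-2}n^{1/t}$ & $\nu^{-2}n^{1+1/t}$ & \cite{FGN24}\\
 & $4t-3+\eps$ & $\nu^{-2}n^{1/t}$ & $\nu^{-1}n^{1+1/t}$ & Thm.~\ref{thm:gen}\\\hline
Every metric & $<\infty$ & -- & $\Omega(n/\nu)$ & Thm.~\ref{thm:sizelb}\\\hline
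\end{tabular}
\caption{\small Oblivious $\nu$-reliable spanners. The upper bounds for doubling metrics omit a factor $\eps^{-O(\ddim)}$, and those for general metrics omit a factor $\poly(\eps^{-1}\log n)$. Rows with stretch $<\infty$ are lower bounds that use only connectivity.}\label{tab:results}
\end{table}

\paragraph{$k$-HSTs.} The optimal lightness is $\Theta(\nu^{-2}\psi_k)$, with absolute constants, for all $k>1$, $n$ and $\nu$. It is attained with stretch $2+\frac2{k-1}$ and $O(n/\nu)$ edges (Theorem~\ref{thm:hst}). Allowing a larger stretch reduces neither the lightness nor the size (Theorems~\ref{thm:sizelb} and~\ref{thm:lb}). For every fixed $\eps$, the corresponding bounds hold for arbitrary ultrametrics with stretch $2+\eps$ (Corollary~\ref{cor:ultra}).

\paragraph{Doubling Metrics.} Theorem~\ref{thm:dbl} gives stretch $1+\eps$, lightness $\eps^{-O(\ddim)}\nu^{-2}\log(\nu n)$ and size $\eps^{-O(\ddim)}n/\nu$. Both bounds are optimal in their dependence on $n$ and $\nu$, and the size bound answers the question of \cite{BHO20}. We do not optimize the constant in the exponent.

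\paragraph{General Metrics.} Theorem~\ref{thm:gen} gives stretch $4t-3+\eps$ with lightness $\approx\nu^{-2}n^{1/t}$ and size $\approx\nu^{-1}n^{1+1/t}$. This improves the known tradeoff even if weight is ignored. Here we have no matching lower bound: the girth conjecture only rules out stretch below $2t-1$.

\subsection{Technical Overview}
We separate size from weight. Let $W$ be the weight of the MST. In a graph with $O(n/\nu)$ edges, those shorter than $W/(\nu n)$ weigh $O(\nu^{-2}W)$ in total. Conversely, a graph of weight $O(\nu^{-2}W)$ has only $O(n/\nu)$ longer edges. So for near pairs it is enough to control the size, and for far pairs it is enough to control the weight.

\subsubsection{Near Pairs}
As in \cite{FGN24}, every node of a tree samples some of its leaves, and its sample is joined to that of its parent. We take all the samples from one random ordering of the points, in the manner of min-wise sampling \cite{Coh97}. Along a long chain of nested nodes the samples then change rarely, and only a change creates edges. Larger nodes take larger samples, much as the degrees in \cite{BHO20} grow with the level. The failure probabilities are then summable, and the size is linear.

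\subsubsection{Far Pairs in a $k$-HST}
There are $I\approx\log_k(\nu n)$ relevant levels. A node needs about $\nu^{-1}\log I$ samples to fail with probability $1/I$, and joining two such samples completely costs a factor $\log^2I$. We split each sample into $\log I$ bundles, and join bundles along a sparse expander. A surviving point reaches a majority of the bundles of each ancestor, so any two points reach a common bundle.

The remaining factor $\log I$ is necessary. In a tree whose levels contribute equally to the MST, lightness $\phi$ means that a typical node is left by $O(\phi)$ edges. A random attack destroys all of them with probability at least $e^{-O(\nu^2\phi)}$, and each point faces this risk at many nearly independent levels.

\subsubsection{Far Pairs in a Doubling Metric}
In view of this lower bound, a black-box use of the HST covers of \cite{FGN24} loses a $\log\log n$ factor. We instead exploit a redundancy that trees lack. When the sample of a cluster is destroyed, we follow a shortest path of an ordinary light spanner, using the samples of smaller clusters along the way. A cluster is then lost only if its own sample is destroyed \emph{and} something nearby was lost one level below. Such chains of failures die out geometrically.

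This argument breaks down near an almost empty ball, which the adversary can wipe out cheaply. We call clusters near such a ball \emph{porous}, and give some of them larger samples. The key geometric fact (Lemma~\ref{lem:porous}) is that the radii of the porous clusters of any one density, summed over \emph{all} scales, are at most proportional to the weight of the light spanner. It implies that the larger samples cost only a constant factor overall.

\subsection{Related Work}
\paragraph{Reliable and fault-tolerant spanners.} Deterministic reliable spanners of near-linear size exist in Euclidean and doubling spaces \cite{BHO19,FL22}, but their lightness is $\Omega(n)$ already on the path \cite{FGN24}. Bhore et al.\ \cite{BKK24} show that oblivious reliable $2$-spanners of tree metrics can require $\Omega(n\log n)$ edges. Elkin and Shabat \cite{ES26} construct new HST covers and turn them into reliable spanners by the reduction of \cite{FL22}, whose size is quadratic in the number of trees. For a prescribed number $f$ of faults, doubling metrics admit lightness $O(f^2)$ \cite{LST23}.

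\paragraph{Percolation and rectifiability.} The contrast between trees and curves has a parallel in long-range percolation. The line can percolate at the critical decay exponent \cite{NS86}, while for the hierarchical lattice Dawson and Gorostiza \cite{DG13} study growing corrections to that exponent. Our treatment of porous clusters borrows from harmonic analysis: Lemma~\ref{lem:mult}(b) is a Carleson packing condition \cite{Car62}, of the kind used in quantitative rectifiability \cite{DS93}, and we apply it by the usual embedding argument. No result from these areas is needed, except Harris's inequality.

\subsection{Organization}
Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:sparse} builds the linear-size spanners. Sections~\ref{sec:hst}, \ref{sec:dbl} and~\ref{sec:gen} treat $k$-HSTs, doubling metrics and general metrics. The lower bounds are in Section~\ref{sec:lb}.

\section{Preliminaries}\label{sec:pre}
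Logarithms are in base $2$, and $\tilde O(s)$ means $s\cdot\log^{O(1)}s$. We write $W$ for the MST weight, so every distance is at most $W$. The assumption $2/n\le\nu\le1/2$ is harmless for the upper bounds. For larger $\nu$ use $\nu=1/2$. For smaller $\nu$ the complete graph has at most $n/\nu$ edges and lightness at most $2\nu^{-2}$.

Every edge $\{u,v\}$ that we add has weight $d(u,v)$. To \emph{join} two sets is to add all edges between distinct points, one from each set. Two points are \emph{linked} if they are equal or adjacent. A point \emph{survives} if it is not in $B$.

\begin{definition}[$k$-HST]
Let $T$ be a rooted tree with leaf set $X$, with labels $\Gamma_x>0$ on internal nodes and $\Gamma_x=0$ on leaves. It is a \emph{$k$-HST} if $\Gamma_y\ge k\Gamma_x$ whenever $y$ is the parent of $x$. The distance between two leaves is the label of their lowest common ancestor. An \emph{ultrametric} is a $1$-HST.
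\end{definition}
We may assume that every internal node $x$ of an HST has $\deg(x)\ge2$ children. By Kruskal's algorithm,
\begin{equation}\label{eq:mst}
W=\sum_{x\text{ internal}}(\deg(x)-1)\,\Gamma_x .
\end{equation}

A metric has \emph{doubling dimension} $\ddim\ge1$ if each ball is covered by $2^{\ddim}$ balls of half its radius. In such a metric, a set whose pairwise distances lie in $(r,\Phi r]$, where $\Phi\ge2$, has $\Phi^{O(\ddim)}$ points. An \emph{$r$-net} of a set is a maximal subset with pairwise distances greater than $r$. We use two known results about doubling metrics.

\begin{lemma}[\cite{BLW19}]\label{lem:blw}
For $\eps\in(0,1/2]$, every finite metric of doubling dimension $\ddim$ has a $(1+\eps)$-spanner of weight $\eps^{-O(\ddim)}W$.
\end{lemma}

\begin{lemma}[\cite{FL22}]\label{lem:cover}
For $\eps\in(0,1/16)$, every finite metric $(X,d)$ of doubling dimension $\ddim$ has a family of $\eps^{-O(\ddim)}$ many $\frac1\eps$-HSTs $T$ on $X$, each with $d_T\ge d$ and maximum degree $\eps^{-O(\ddim)}$, such that every pair $u,v$ has $d_T(u,v)\le(1+\eps)d(u,v)$ for some $T$ in the family.
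\end{lemma}

It suffices to bound size and weight in expectation. Indeed, by Markov's inequality both are at most three times their means with probability at least $1/3$, and conditioning on this event multiplies $\nu$ by at most $3$ \cite{FL22,FGN24}. By rescaling, it also suffices to prove $\E|B^+\setminus B|=O(\nu)|B|$. We may let $B^+$ depend on all our random choices, since a smallest valid set for each $H$ does at least as well.

A random graph \emph{serves} a set of pairs if it satisfies Definition~\ref{def:rel} with the distance requirement restricted to those pairs. When we take a union of graphs we take the union of their sets $B^+$, so the parameters $\nu$ add up.

\begin{claim}\label{clm:near}
Let $H$ be an oblivious $\nu$-reliable $t$-spanner of size $s$, and let $\Delta>0$. The edges of $H$ of weight at most $t\Delta$ serve all pairs at distance at most $\Delta$, and weigh at most $st\Delta$ in total.
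\end{claim}
\begin{proof}
A path of length at most $t\Delta$ contains no heavier edge.
\end{proof}

A \emph{hierarchy} is a rooted forest with leaf set $X$. Nodes with one child are allowed. We also use a node $x$ to denote the set of leaves below it, and write $x\preceq y$ if $x=y$ or $x$ is a descendant of $y$. Given an attack $B$, put
\[
\beta_x=\frac{|B\cap x|}{|x|},\qquad S_\alpha=\bigcup_{x:\,\beta_x>\alpha}x,\qquad \alpha(u)=\max_{x\ni u}\beta_x .
\]
The set $S_\alpha$ is the analogue for hierarchies of the \emph{shadow} of \cite{BHO19}.

\begin{lemma}\label{lem:shadow}
For $0<\alpha<1$ we have $|S_\alpha|\le|B|/\alpha$ and $|S_\alpha\setminus B|\le\frac{1-\alpha}{\alpha}|B|$. For $s>1$ we have $\sum_{u\notin B}\alpha(u)^s\le\frac{|B|}{s-1}$.
\end{lemma}
\begin{proof}
The maximal nodes with $\beta_x>\alpha$ partition $S_\alpha$, which gives the first two bounds. The sum equals $\int_0^1s\alpha^{s-1}|S_\alpha\setminus B|\,d\alpha\le|B|\int_0^1s\alpha^{s-2}(1-\alpha)\,d\alpha=\frac{|B|}{s-1}$.
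\end{proof}
We will also use the elementary inequality
\begin{equation}\label{eq:elem}
(1-\beta)\beta^s\le\beta/s\qquad(0\le\beta\le1,\ s\ge1).
\end{equation}

\section{Reliable Spanners of Linear Size}\label{sec:sparse}
The following lemma lets almost every surviving point climb a hierarchy, using at most one edge per node.

\begin{lemma}\label{lem:leader}
For every hierarchy on $X$ and integer $\ell\ge4$ there are random sets $Z_x\subseteq x$ of at most $\ell\log n$ points, and a random graph $H$ with $O(n\ell)$ edges in expectation, such that the following holds. For every attack $B$ there is a set $B^+\supseteq B$ with $\E|B^+\setminus B|\le16|B|/\ell$, and a \emph{leader} $\rho(x)\in x\setminus B$ for each node $x\not\subseteq B$, satisfying:
\begin{enumerate}
\item[(a)] The leader of an internal node is the leader of one of its children.
\item[(b)] If $x\not\subseteq B^+$, then $\rho(x)\in Z_x$, and $\rho(x)$ is linked to the leader of the parent of $x$, if there is one.
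\end{enumerate}
Moreover, $H$ consists of at most $(\ell\log n)^2$ edges for each non-root node, all lying inside its parent.
\end{lemma}

\subsection{Construction}
Order $X$ uniformly at random. Let $\Top_s(x)$ be the first $s$ points of $x$, or all of $x$ if $|x|\le s$. The \emph{class} of $x$ is the least integer $j\ge1$ with $|x|\le2^{j-1}\ell$; it is at most $\log n$. For a node $x$ of class $j$, set $Z_x=\Top_{j\ell}(x)$. If $x$ has a parent $y$, join $Z_x$ to $\Top_{j\ell}(y)\setminus x$.

\paragraph{Defining the set $B^+$.} Let $\rho(x)$ be the first point of $x\setminus B$. A node $x$ of class $j$ with parent $y$ \emph{fails} if $\Top_{j\ell}(y)\subseteq B$. Let $B^+$ be the union of $B$ and all failing nodes.

\subsection{Analysis}
\paragraph{Leaders.} Property (a) is immediate. For (b), let $x$ have class $j$ and contain a point $u\notin B^+$. If $x$ is a leaf then $\rho(x)\in Z_x$. Otherwise the child of $x$ containing $u$ has class at most $j$ and does not fail, so again $\rho(x)\in Z_x$. If $x$ has a parent $y$, then $\rho(y)\in\Top_{j\ell}(y)$ because $x$ does not fail. Either $\rho(y)\in x$, and then $\rho(y)=\rho(x)$, or we added the edge $\{\rho(x),\rho(y)\}$.

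\paragraph{Size Analysis.} Fix a point $u$, and let $x$ be the highest node of class $1$ containing it. The nodes of class $1$ containing $u$ join it only to points of $x$ and to the first $\ell$ points of the parent of $x$. So class $1$ contributes at most $2n\ell$ edges.

For $j\ge2$, nodes of class $j$ have sizes in $(2^{j-2}\ell,2^{j-1}\ell]$, so each has at most one child of class $j$. They therefore form vertical paths, and there are at most $n/(2^{j-2}\ell)$ of these. A node $x$ of class $j$ with parent $y$ contributes at most $(j\ell)^2\cdot\frac{|y|-|x|}{|y|}$ edges in expectation. Along one path these fractions sum to at most $2$: the top node gives at most $1$, and the other numerators telescope to at most $2^{j-2}\ell$. The total is $O(n\ell)\sum_jj^22^{-j}=O(n\ell)$.

\paragraph{Reliability Analysis.} Fix $u\notin B$ and put $\alpha=\alpha(u)$. For any node $y\ni u$ we have $\Pr[\Top_s(y)\subseteq B]\le\alpha^s$, and this probability is zero if $|y|\le s$. Let $x^-$ and $x^+$ be the lowest and highest nodes of class $j$ containing $u$, if there are any. The node $x^+$ fails with probability at most $\alpha^{j\ell}$.

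Suppose that another node of class $j$ containing $u$ fails. Its parent lies between $x^-$ and $x^+$. Hence $j\ge2$, and at least $j\ell$ points of $B\cap x^+$ precede all points of $x^-\setminus B$. Since $|B\cap x^+|\le2\alpha|x^-|$ and $|x^-\setminus B|\ge(1-\alpha)|x^-|$, this single event has probability at most $\bigl(\frac{2\alpha}{1+\alpha}\bigr)^{j\ell}\le\alpha^{j\ell/2}$. Therefore
\[
\Pr[u\in B^+]\le\min\Bigl\{1,\ 2\sum_{j\ge1}\alpha^{j\ell/2}\Bigr\}\le4\alpha(u)^{\ell/2}.
\]
Lemma~\ref{lem:shadow} gives $\E|B^+\setminus B|\le\frac{4|B|}{\ell/2-1}\le\frac{16|B|}{\ell}$, which proves Lemma~\ref{lem:leader}.\qed

\subsection{$k$-HSTs and Doubling Metrics}
\begin{corollary}\label{cor:sparsehst}
For $k>1$, every $k$-HST admits an oblivious $\nu$-reliable $(2+\frac2{k-1})$-spanner of size $O(n/\nu)$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:leader} with $\ell=\lceil16/\nu\rceil$. Let $u,v\notin B^+$ have lowest common ancestor $x$. Following the leaders of its ancestors, each of them reaches $\rho(x)$ by a path of length at most $\Gamma_x\sum_{i\ge0}k^{-i}=\frac k{k-1}\Gamma_x$.
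\end{proof}

\begin{corollary}\label{cor:sparsedbl}
For $\eps\in(0,1/2]$, every metric of doubling dimension $\ddim$ admits an oblivious $\nu$-reliable $(1+\eps)$-spanner of size $\eps^{-O(\ddim)}n/\nu$.
\end{corollary}
\begin{proof}
We may assume $\eps<1/16$. Let the family of Lemma~\ref{lem:cover} have $\tau$ trees and maximum degree $D$. Give the children of each node distinct numbers in $\mathbb{Z}_D$. For a tree $T$ and $s\in\mathbb{Z}_D$, form a hierarchy $T_s$ as follows: whenever the numbers of two siblings sum to $s$, insert a new node, with these two as its children, below their parent. Apply Lemma~\ref{lem:leader} to all $\tau D$ hierarchies with $\ell=\lceil16\tau D/\nu\rceil$, and take the union. Its size and reliability are as required.

Given $u,v\notin B^+$, choose $T$ in which their lowest common ancestor $x$ has $\Gamma_x\le(1+\eps)d(u,v)$. Let $x_u\ni u$ and $x_v\ni v$ be children of $x$. In some $T_s$ they are the only children of a common parent, so by (a) and (b) their leaders are adjacent. In this $T_s$, the climb from $u$ to $\rho(x_u)$ uses at most two edges for each node $y$ of $T$ on the way, each of weight at most $\Gamma_y$. Its length is thus at most $\frac{2\eps}{1-\eps}\Gamma_x$, and likewise for $v$. The stretch is $1+O(\eps)$, and we rescale $\eps$.
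\end{proof}

\section{Light Reliable Spanner for $k$-HSTs}\label{sec:hst}
\begin{theorem}\label{thm:hst}
For every $k>1$, every $n$-point $k$-HST admits an oblivious $\nu$-reliable $(2+\frac2{k-1})$-spanner of size $O(n/\nu)$ and lightness $O(\nu^{-2}\psi_k)$.
\end{theorem}

We may assume $k\ge4/3$. For smaller $k$, round the labels up to powers of $2$ and merge each node with its parent if their labels agree. This gives a $2$-HST with distances in $[d,2d]$, and the case $k=2$ yields stretch $8\le2+\frac2{k-1}$. We need a standard expander.

\begin{claim}\label{clm:exp}
For every $m\ge1$ there is a bipartite graph $F\subseteq[m]\times[m]$ with at most $10m$ edges, in which every set of more than $m/2$ left vertices has more than $3m/4$ neighbors.
\end{claim}
\begin{proof}
Let each left vertex choose $10$ independent uniform neighbors. The probability that some $m/2$ or more left vertices all avoid some $m/4$ or more right vertices is at most $4^m(3/4)^{5m}<1$.
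\end{proof}

\subsection{Construction}
Set
\[
I=1+\lceil\log_k(\nu n)\rceil,\qquad m=\lceil\log I\rceil=O(\psi_k),\qquad \ell=\lceil12/\nu\rceil,\qquad \Delta=\frac{mW}{\nu n}.
\]
Corollary~\ref{cor:sparsehst} and Claim~\ref{clm:near} serve the pairs at distance at most $\Delta$, with size $O(n/\nu)$ and weight $O(m\nu^{-2}W)$. We construct a graph $H$ for the other pairs, assuming there are any.

A node is \emph{high} if its label exceeds $\Delta$. A child of a high node that is not itself high is a \emph{base} node. The base nodes partition $X$. Since the root has label at most $W$, each point lies in at most $I$ high nodes.

A \emph{bundle} of a node $x$ consists of $\ell$ independent uniform draws from $x$. Each base node $x$ draws one bundle $P_x$, and each high node $x$ draws $m$ bundles $P_{x,1},\dots,P_{x,m}$. The edges of $H$ are as follows.
\begin{enumerate}
\item For a base node $x$, join $x$ to $P_x$.
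\item For a base node $x$, join $P_x$ to every bundle of its parent.
\item For a high node $x$ with parent $y$, join $P_{x,a}$ to $P_{y,b}$ for every $(a,b)\in F$.
\end{enumerate}

\paragraph{Defining the set $B^+$.} A bundle is \emph{dead} if it is contained in $B$. A base node \emph{fails} if its bundle is dead, and a high node fails if at least $m/4$ of its bundles are dead. Let $B^+$ be the union of $B$ and all failing nodes.

\subsection{Analysis}
\paragraph{Size and Weight Analysis.} Step 1 adds at most $n\ell$ edges, each of weight at most $\Delta$. Steps 2 and 3 add at most $10m\ell^2\deg(y)$ edges of weight at most $\Gamma_y$ for each high node $y$. By (\ref{eq:mst}), $\sum_{y\text{ high}}\deg(y)\Gamma_y\le2W$, and hence $\sum_{y\text{ high}}\deg(y)\le2\nu n/m$. So $H$ has size $O(n/\nu)$ and weight $O(m\nu^{-2}W)$.

\paragraph{Stretch Analysis.} Let $u\notin B^+$ and let $y\ni u$ be high. Say that $u$ \emph{reaches} a bundle of $y$ if the bundle is not dead and all its surviving points are within distance $\frac k{k-1}\Gamma_y$ of $u$ in $H\setminus B$. We show by induction that $u$ reaches more than $m/2$ bundles of $y$. Let $x$ be the child of $y$ containing $u$.

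If $x$ is a base node, then $u$ reaches every bundle of $y$ that is not dead, through a surviving point of $P_x$. If $x$ is high, then by induction and Claim~\ref{clm:exp}, more than $3m/4$ bundles of $y$ are joined to a reached bundle of $x$. Fewer than $m/4$ of them are dead. The others are reached, since $\frac k{k-1}\Gamma_x+\Gamma_y\le\frac k{k-1}\Gamma_y$.

If $u,v\notin B^+$ and $d(u,v)>\Delta$, their lowest common ancestor is high, and they reach a common bundle of it. Thus $d_{H\setminus B}(u,v)\le\frac{2k}{k-1}d(u,v)$.

\paragraph{Reliability Analysis.} By Lemma~\ref{lem:shadow}, the nodes with $\beta_x>1-\nu$ together contain at most $2\nu|B|$ surviving points. By (\ref{eq:elem}), the base nodes contribute at most $\sum_x|x|(1-\beta_x)\beta_x^\ell\le|B|/\ell$ in expectation. A high node with $\beta_x\le1-\nu$ has $\beta_x^{\ell m/8}\le e^{-3m/2}\le4^{-m}$, so it fails with probability at most
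\[
2^m\beta_x^{\ell m/4}\le2^{-m}\beta_x^{\ell m/8}\le\beta_x^{\ell/8}/I .
\]
By (\ref{eq:elem}) its expected contribution is at most $\frac{8|B\cap x|}{\ell I}$. These terms sum to at most $8|B|/\ell$. Altogether $\E|B^+\setminus B|\le3\nu|B|$, and Theorem~\ref{thm:hst} follows.\qed

\begin{corollary}\label{cor:ultra}
For $\eps\in(0,1/2]$, every ultrametric admits an oblivious $\nu$-reliable $(2+\eps)$-spanner of size $\tilde O(\eps^{-2})\cdot n/\nu$ and lightness $\tilde O(\eps^{-4})\cdot\nu^{-2}\psi_1$.
\end{corollary}
\begin{proof}
By \cite[Section 6.5]{FGN24}, an ultrametric has $\tau=O(\eps^{-1}\log\eps^{-1})$ many $\frac1\eps$-HSTs with distances in $[d,d/\eps]$, such that each pair has stretch at most $1+\eps$ in one of them. Apply Theorem~\ref{thm:hst} to each with parameter $\nu/\tau$, take the union, and rescale $\eps$.
\end{proof}

\section{Light Reliable Spanner for Doubling Metrics}\label{sec:dbl}
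\begin{theorem}\label{thm:dbl}
For $\eps\in(0,1/2]$, every $n$-point metric of doubling dimension $\ddim$ admits an oblivious $\nu$-reliable $(1+\eps)$-spanner of size $\eps^{-O(\ddim)}\cdot n/\nu$ and lightness $\eps^{-O(\ddim)}\cdot\nu^{-2}\log(\nu n)$.
\end{theorem}

\subsection{Clusters and Their Multiplicities}
Take the spanner of Lemma~\ref{lem:blw}, and replace each edge by a segment of the same length. This gives a continuous graph $\G\supseteq X$ of total length $\Lambda\le\eps^{-O(\ddim)}W$. Let $\delta$ be its shortest path metric, so $d\le\delta\le(1+\eps)d$ on $X$. In this section, balls are closed balls of $\G$, and distances, diameters and nets refer to $\delta$ unless we say otherwise. Set
\[
K=\lceil100/\eps\rceil\ge200,\qquad \Delta_0=\frac{\Lambda\log(\nu n)}{\nu n},\qquad \Delta_i=K^i\Delta_0 .
\]
Let $I\ge0$ be the least integer for which $K^2\Delta_I$ is at least the diameter of $X$. If $I\ge1$, that diameter exceeds $K\Delta_I$. In all cases $\Delta_I\le\Lambda$ and $I\le\log(\nu n)$.

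Put $N_{-1}=X$. For $0\le i\le I$, let $N_i$ be a $\Delta_i$-net of $N_{i-1}$, and assign each point of $N_{i-1}$ to a nearest point of $N_i$. The points of $X$ whose chain of assignments leads to $o\in N_i$ form a \emph{cluster} $x$ of \emph{level} $i$, with \emph{center} $o_x=o$ and scale $\Delta_x=\Delta_i$. The clusters, with the points as leaves, form a hierarchy. Since $\sum_{j<i}\Delta_j\le\Delta_i/(K-1)$,
\begin{equation}\label{eq:round}
X\cap\Ball(o_x,\Delta_x/3)\ \subseteq\ x\ \subseteq\ \Ball(o_x,3\Delta_x/2).
\end{equation}
Define two neighborhoods of $x$,
\[
U_x=\Ball(o_x,2K^2\Delta_x),\qquad V_x=\Ball(o_x,4K^2\Delta_x),
\]
and let $\sigma_x$ be the total length of $V_x$. If $x\preceq y$ then $V_x\subseteq V_y$. By the doubling property there is $D=K^{O(\ddim)}$ such that \emph{each point of $\G$ lies in $V_x$ for at most $D$ clusters $x$ of each level}. Indeed, at level $i$ their centers have pairwise $d$-distances in $(\Delta_i/2,8K^2\Delta_i]$. Also $\sigma_x\ge\Delta_x$, because $\G$ is connected and $\Lambda\ge\Delta_x$. Hence, for each $i$,
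\begin{equation}\label{eq:level}
\sum_{x\text{ of level }i}\Delta_x\le\sum_{x\text{ of level }i}\sigma_x\le D\Lambda .
\end{equation}

\begin{definition}
A cluster $x$ of level $i\ge1$ is \emph{porous} if $|X\cap\Ball(c,\Delta_{i-1}/3)|<|x|/K^4$ for some $c\in U_x$, and \emph{solid} otherwise. Clusters of level $0$ are neither. The \emph{density} of $x$ is $|x|/\Delta_x$.
\end{definition}
The point $c$ may be interior to an edge of $\G$. Put $C=48KD$ and $A=4C+3$.

\begin{lemma}\label{lem:porous}
Let $y$ be a cluster and $\lambda>0$. Let $\mathcal F$ be the set of porous clusters $x\preceq y$ with density in $[\lambda,2\lambda)$. Then $\sum_{x\in\mathcal F}\Delta_x\le C\sigma_y$.
\end{lemma}
\begin{proof}
Let $x\in\mathcal F$ have level $i$, let $c$ witness its porosity, and put $r=\Delta_i/(6K)$. The diameter of $X$ exceeds $2r$, so there is a shortest path $\gamma$ of length $r$ starting at $c$. Let $E_x$ be the part of $\gamma$ outside $V_{x'}$ for all $x'\in\mathcal F$ of level at most $i-4$. We claim that $E_x$ has length at least $r/2$.

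Consider those $x'$ of this kind for which $V_{x'}$ meets $\gamma$. Each such $V_{x'}$ has diameter at most $8K^2\Delta_{x'}\le r$, so $x'\subseteq\Ball(c,2r)$. This ball contains fewer than $|x|/K^4<2\lambda\Delta_i/K^4$ points of $X$. The maximal clusters among these $x'$ are disjoint and have density at least $\lambda$, so their scales sum to at most $2\Delta_i/K^4$. Their sets $V_{x'}$ cover $\gamma\setminus E_x$. As $\gamma$ is a shortest path, the covered length is at most $8K^2\cdot2\Delta_i/K^4\le r/2$. This proves the claim.

We have $E_x\subseteq V_x\subseteq V_y$. By construction, $E_x$ and $E_{x'}$ are disjoint when the levels of $x$ and $x'$ differ by at least $4$. So each point lies in at most $4D$ of the sets $E_x$, and $\sum_{x\in\mathcal F}\Delta_x/(12K)\le4D\sigma_y$.
\end{proof}

We now decide by what factor $m_x$ to enlarge the sample of each cluster.

\begin{lemma}\label{lem:mult}
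There are integers $m_x\ge1$, one for each cluster, such that:
\begin{enumerate}
\item[(a)] $\sum_xm_x^2\Delta_x\le K^{O(\ddim)}\Lambda\log(\nu n)$.
\item[(b)] For every cluster $y$, the clusters $x\preceq y$ that are not solid satisfy $\sum_x4^{-m_x}|x|\le A|y|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\ge0$, and let $y$ be a cluster whose level $j\ge1$ is divisible by $2^s$. The \emph{block} $(y,s)$ is the set of porous clusters $x\preceq y$ with level in $(j-2^s,j]$. Put $\lambda_y=|y|/\sigma_y$. A member of the block is \emph{dense} in it if its density is at least $2^{-s}\lambda_y$. Let $m_x=s+1$ for the largest $s$ such that $x$ is dense in some block $(y,s)$, and let $m_x=1$ if there is no such block.

Fix a block $(y,s)$. It spans $2^s$ levels, so the sizes of its members sum to at most $2^s|y|$. Hence the scales of its members of density at least $2^s\lambda_y$ sum to at most $\sigma_y$. The remaining dense members fall into $2s$ density ranges of the form $[\lambda,2\lambda)$. By Lemma~\ref{lem:porous}, the scales of all dense members sum to at most $(2sC+1)\sigma_y$. At most $I/2^s$ positive levels are divisible by $2^s$, so (\ref{eq:level}) gives
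\[
\sum_xm_x^2\Delta_x\le(I+1)D\Lambda+\sum_{s\ge0}(s+1)^2\cdot\frac I{2^s}\cdot(2sC+1)D\Lambda=O\bigl(CD(I+1)\Lambda\bigr).
\]
This proves (a).

For (b), consider again one block $(y,s)$. Its dense members contribute at most $4^{-s}\cdot2^s|y|$ to $\sum4^{-m_x}|x|$. For the other members, apply Lemma~\ref{lem:porous} with $\lambda=2^{-s-a}\lambda_y$ for $a=1,2,\dots$. Their sizes sum to at most $\sum_{a\ge1}2^{1-s-a}\lambda_y\cdot C\sigma_y=2C\,2^{-s}|y|$. So the block contributes at most $(2C+1)2^{-s}|y|$.

Now let $y$ be any cluster, of level $i$. The binary expansion of $i$ splits $(0,i]$ into intervals $(j-2^s,j]$ with $2^s\mid j$, at most one for each $s$. For each such interval, the level-$j$ clusters below $y$ partition $y$, and we apply the bound just proved to their blocks. Level $0$ contributes at most $|y|$. The total is at most $2(2C+1)|y|+|y|=A|y|$.
\end{proof}

\subsection{Construction}
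Corollary~\ref{cor:sparsedbl} and Claim~\ref{clm:near} serve the pairs with $d(u,v)\le K\Delta_0$, within the size and weight allowed by Theorem~\ref{thm:dbl}. We construct a graph $H$ for the other pairs.

Let $\ell=\lceil A/\nu\rceil$. Independently, each cluster $x$ makes $\ell m_x$ uniform draws from $x$, with replacement. Call this sample $P_x$. A sampled point also represents every smaller cluster that contains it, so we put
\[
Z_x=x\cap\bigcup_{y\succeq x}P_y .
\]
The edges of $H$ are as follows.
\begin{enumerate}
\item For a cluster $x$ of level $0$, join $x$ to $P_x$.
\item For clusters $x,y$ of the same level with $o_y\in U_x$, including $x=y$, join $Z_x$ to $Z_y$.
\end{enumerate}

\paragraph{Defining the set $B^+$.} Let $S=S_{1-\nu}\supseteq B$. A cluster is \emph{live} if it is not contained in $S$. A live cluster has $\beta_x\le1-\nu$, and its ancestors are live. Going up the levels, we call a live cluster $x$ of level $i$ \emph{exposed} if one of the following holds.
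\begin{enumerate}
\item[(E1)] $x$ is not solid.
\item[(E2)] $x$ is solid, and $X\cap\Ball(c,\Delta_{i-1})\subseteq S$ for some $c\in U_x$.
\item[(E3)] Some bad cluster of level $i-1$ has its center in $U_x$.
\end{enumerate}
A live cluster is \emph{bad} if it is exposed and $P_x\subseteq B$, and \emph{good} otherwise. A live cluster that is not exposed is \emph{sheltered}. Thus a good cluster is sheltered or has a surviving point in $P_x$, and no cluster of level $0$ is sheltered. Let $B^+$ be the union of $S$ and all bad clusters.

\subsection{Analysis}
\paragraph{Size and Weight Analysis.} Step 1 adds at most $n\ell$ edges of weight at most $3\Delta_0$, which is within both bounds. For step 2, let $x=y_0,y_1,\dots$ be $x$ and its successive ancestors. The number of their draws that land in $x$ is a sum of independent indicators with mean $\xi_x=\ell\sum_jm_{y_j}|x|/|y_j|\ge1$. So $\E|Z_x|^2\le\xi_x^2+\xi_x\le2\xi_x^2$. By Cauchy--Schwarz, $\xi_x^2\le2\ell^2\sum_j2^jm_{y_j}^2|x|/|y_j|$. The clusters $j$ levels below a cluster $y$ partition it, and therefore
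\begin{equation}\label{eq:cost}
\sum_x\Delta_x\,\E|Z_x|^2\le4\ell^2\sum_ym_y^2\Delta_y\sum_{j\ge0}(2/K)^j\le K^{O(\ddim)}\nu^{-2}\Lambda\log(\nu n),
\end{equation}
by Lemma~\ref{lem:mult}(a). In step 2 each cluster $x$ is paired with at most $D$ clusters $y$, by edges of weight $O(K^2\Delta_x)$, and $2|Z_x||Z_y|\le|Z_x|^2+|Z_y|^2$. So the expected weight is at most $O(DK^2)$ times (\ref{eq:cost}). The expected size is at most $D/\Delta_0$ times (\ref{eq:cost}), which is $K^{O(\ddim)}n/\nu$.

\paragraph{Stretch Analysis.} A surviving point $p$ is \emph{$i$-safe} if every cluster $x\ni p$ of level at most $i$ is good or has $p\in Z_x$. Points outside $B^+$ are $I$-safe. If $x$ has level $i$, then all surviving points of $Z_x$ are $i$-safe, even those in $B^+$.

\begin{lemma}\label{lem:stretch}
If $p,q$ are $i$-safe and $\delta(p,q)\le K^2\Delta_i$, then
\[
d_{H\setminus B}(p,q)\le(1+36/K)\,\delta(p,q)+12\Delta_0 .
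\]
\end{lemma}
\begin{proof}
We use induction on $i$. Let $x\ni p$ and $y\ni q$ be the clusters of level $i$. By (\ref{eq:round}) they have diameter at most $3\Delta_i$, and $Z_x$ is joined to $Z_y$.

Let $i=0$. Either $p\in Z_x$, or $x$ is good and $P_x$ has a surviving point. In both cases $p$ is linked to a surviving point of $Z_x$, and similarly for $q$. This gives a path of length at most $\delta(p,q)+12\Delta_0$.

Let $i\ge1$. By induction we may assume $\delta(p,q)>K\Delta_i$. Induction also gives
\begin{equation}\label{eq:gap}
d_{H\setminus B}(a,b)\le2\delta(a,b)+12\Delta_0\qquad\text{for $(i-1)$-safe $a,b$ with }\delta(a,b)\le K\Delta_i .
\end{equation}
If there are surviving points $p'\in Z_x$ and $q'\in Z_y$, use the edge $\{p',q'\}$, and apply (\ref{eq:gap}) to $p,p'$ and to $q',q$. The total length is at most $\delta(p,q)+18\Delta_i+24\Delta_0$, which suffices.

Otherwise, say $Z_x\subseteq B$. Then $p\notin Z_x$, so $x$ is good. As $P_x\subseteq B$, it is sheltered. Let $\gamma$ be a shortest $p$--$q$ path in $\G$. For $0\le j\le i$, cut $\gamma$ into $K^{i-j}$ equal pieces, called \emph{$j$-arcs}. Each $j$-arc has length in $(K\Delta_j,K^2\Delta_j]$. Call a $j$-arc \emph{sheltered} if one of its ends is within $3\Delta_j$ of the center of a sheltered cluster of level $j$. In particular, $\gamma$ is a sheltered $i$-arc.

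Starting from $\gamma$, we refine sheltered arcs as follows. Consider a sheltered $j$-arc, with witnessing cluster $z$. Then $j\ge1$, and $U_z$ contains everything within $3\Delta_j$ of the arc. Since (E3) fails for $z$:
\begin{enumerate}
\item[$(*)$] Every live cluster of level $j-1$ with a point within $\Delta_j$ of the arc is good.
\end{enumerate}
Split the arc into its $K$ many $(j-1)$-arcs, and consider one of them. Since $z$ is solid and (E2) fails for it, each end of this smaller arc is within $\Delta_{j-1}$ of a point of $X\setminus S$. The level-$(j-1)$ clusters of these two points are live, and hence good by $(*)$. If one of the two clusters is sheltered, so is the smaller arc, and we refine it in turn. Otherwise we call the smaller arc \emph{final}, and choose a surviving point from the sample of each of the two clusters. These two \emph{terminals} are within $4\Delta_{j-1}$ of the respective ends. They are adjacent in $H$, because the two centers are within $(K^2+5)\Delta_{j-1}$ of each other.

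No $0$-arc is sheltered, so the process ends with a partition of $\gamma$ into final arcs of levels below $i$. We claim that every terminal is $(i-1)$-safe. A terminal $a$ of a final $j$-arc is $j$-safe, since it lies in the sample of a cluster of level $j$. For $j<j'<i$, the level-$j'$ cluster of $a$ is an ancestor of a live cluster, so it is live. The point $a$ is within $4\Delta_j\le\Delta_{j'+1}$ of the sheltered $(j'+1)$-arc containing the final arc. So this cluster is good by $(*)$, which proves the claim.

Now traverse the edges of the final arcs in order. Use (\ref{eq:gap}) to go from $p$ to the first edge, from each edge to the next, and from the last edge to $q$. The edge of a final $j$-arc exceeds the length of the arc by at most $8\Delta_j$. Its two terminals add at most $16\Delta_j$ to the terms $2\delta(a,b)$ in (\ref{eq:gap}). We also charge it one of the terms $12\Delta_0$, which leaves one such term uncharged. The arc is charged at most $36\Delta_j$, which is at most $36/K$ times its length. Summing over the final arcs completes the proof.
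\end{proof}

For $u,v\notin B^+$ with $d(u,v)>K\Delta_0$, the lemma with $i=I$ gives stretch at most $(1+48/K)(1+\eps)=1+O(\eps)$.

\paragraph{Reliability Analysis.} By Lemma~\ref{lem:shadow}, $|S|\le2|B|$ and $|S\setminus B|\le2\nu|B|$. Liveness, (E1) and (E2) are determined by $B$. For a live cluster $x$, let $q_x$ be the probability that it is exposed. This event depends only on samples of lower levels, so it is independent of $P_x$, and $\Pr[x\text{ is bad}]=\beta_x^{\ell m_x}q_x$. Put
\[
\pi_x=\beta_x^{\ell m_x/2}q_x\ge\Pr[x\text{ is bad}],\qquad \Sigma=\sum_{x\text{ live}}|x|\,\pi_x .
\]
By (\ref{eq:elem}), the expected number of surviving points in bad clusters is at most $2\Sigma/\ell$. Let $\eta=e^{-A/4}\le1/(10DK^4)$. Since $\ell\ge8$ and $\beta_x\le1-\nu$, we have
\[
\pi_x\le\beta_x^2\,\beta_x^{\ell m_x/4}q_x\le\beta_x^2\,\eta^{m_x}q_x .
\]
We split $\Sigma$ into three parts.

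\emph{Clusters satisfying (E1).} For each $\alpha$, apply Lemma~\ref{lem:mult}(b) to the maximal clusters with $\beta_y>\alpha$. These are disjoint subsets of $S_\alpha$. By Lemma~\ref{lem:shadow}, this part of $\Sigma$ is at most
\[
\sum_{x\text{ not solid}}4^{-m_x}|x|\beta_x^2=\int_0^12\alpha\sum_{\substack{x\text{ not solid}\\ \beta_x>\alpha}}4^{-m_x}|x|\,d\alpha\le\int_0^12\alpha A|S_\alpha|\,d\alpha\le2A|B| .
\]

\emph{Clusters satisfying (E2).} Let $x$ have level $i$ and witness $c$. Charge $x$ to the points of $X\cap\Ball(c,\Delta_{i-1}/3)$. There are at least $|x|/K^4$ of them, and they lie in $S\cap V_x$. The distance from each of them to $X\setminus S$ is at least $\frac23\Delta_{i-1}$ by (E2), and at most $4K^2\Delta_i$ because $x$ is live. These bounds differ by a factor $6K^3<K^4$. So a point is charged at no more than four levels, and thus by at most $4D$ clusters. This part of $\Sigma$ is at most $\eta\cdot4DK^4|S|\le|B|$.

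\emph{The other live clusters.} Such a cluster $x$ is solid, and only (E3) can expose it. So $q_x\le\sum\pi_{x'}$, over the live clusters $x'$ one level below with $o_{x'}\in U_x$. By solidity and (\ref{eq:round}), $|x|\le K^4|x'|$. Each $x'$ occurs for at most $D$ clusters $x$. This part is at most $\eta DK^4\Sigma\le\Sigma/2$.

It follows that $\Sigma\le(4A+2)|B|$, and so $\E|B^+\setminus B|\le2\nu|B|+2\Sigma/\ell\le11\nu|B|$. Rescaling $\nu$ and $\eps$ proves Theorem~\ref{thm:dbl}.\qed

\section{Light Reliable Spanner for General Metrics}\label{sec:gen}
A cover of a general metric by $\tau\approx n^{1/t}$ trees forces each tree to be $(\nu/\tau)$-reliable, which is the source of the constants $8$ and $12$ in \cite{FL22,FGN24}. We apply Lemma~\ref{lem:leader} to only a few hierarchies, and add edges between their nodes by the classical ball carving method \cite{PS89}. These additional edges cause no further loss of points.

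\begin{theorem}\label{thm:gen}
For every integer $t\ge1$ and $\eps\in(0,1/2]$, every $n$-point metric admits an oblivious $\nu$-reliable $(4t-3+\eps)$-spanner of size $\nu^{-1}n^{1+1/t}\poly(\eps^{-1}\log n)$ and lightness $\nu^{-2}n^{1/t}\poly(\eps^{-1}\log n)$.
\end{theorem}
We may assume $t\le\lceil\log n\rceil$, so it suffices to obtain stretch $4t-3+O(t\eps)$.

\subsection{Construction}
Let $J$ be the least integer with $\Phi:=(1+\eps)^J\ge8t/\eps$, and let $d_{\min}$ be the minimum distance. The \emph{scales} are the integer powers of $1+\eps$ in $[d_{\min}/\Phi,\Phi W]$. A scale is \emph{small} if it is at most $W/(\nu n)$, and \emph{large} otherwise. Split the scales into $J$ geometric progressions with ratio $\Phi$. In each progression the first scale is small, and every small scale has a successor.

We build one hierarchy for each progression, starting from singleton \emph{clusters}. When scale $\Delta$ is reached, the clusters have diameter at most $\eps\Delta$, and we merge them in two steps.
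\begin{enumerate}
\item Scan the clusters in order of decreasing size. A cluster at distance more than $\eps\Delta$ from all earlier seeds becomes the \emph{seed} of a new \emph{cell}. Any other cluster is \emph{absorbed} into the cell of an earlier seed within distance $\eps\Delta$. Cells have diameter at most $5\eps\Delta$. There are at most $1+2W/(\eps\Delta)$ of them, since a closed tour of length $2W$ visits all seeds.
\item Call two cells adjacent if they contain points at distance at most $\Delta$. Give a cell $x$ weight $\omega(x)=|x|$ if $\Delta$ is small, and $\omega(x)=1$ otherwise. While cells remain, choose one, and let $Q_r$ be the set of cells within $r$ hops of it in the graph of remaining cells. Take the least $r\ge0$ with $\omega(Q_{r+1})\le n^{1/t}\omega(Q_r)$. Then $r\le t-1$, because these weights lie in $[1,n]$. The union of $Q_r$ becomes a new cluster $y$, with \emph{boundary} $\partial y=Q_{r+1}\setminus Q_r$, and we remove the cells of $Q_r$.
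\end{enumerate}
Points in cells that are $h$ hops apart have distance at most $h\Delta+5(h+1)\eps\Delta$. So the new clusters have diameter at most $7t\Delta\le\eps\Phi\Delta$, as required for the next scale.

Apply Lemma~\ref{lem:leader} to the hierarchy of cells and clusters, with $\ell=\lceil16J/\nu\rceil$. In addition, join $Z_y$ to $Z_x$ for every cluster $y$ and every $x\in\partial y$. Let $H$ and $B^+$ be the unions over the $J$ hierarchies. Then $\E|B^+\setminus B|\le\nu|B|$.

\subsection{Analysis}
\paragraph{Size and Weight Analysis.} Fix a hierarchy and put $s=\ell\log n$. Attribute an edge of Lemma~\ref{lem:leader} to the scale of the parent node containing it. All edges of scale $\Delta$ have weight $O(t\Delta)$.

At a small scale, a cluster $y$ adds at most $s\sum_{x\in\partial y}|x|\le sn^{1/t}|y|$ boundary edges. We use this bound if $y$ is absorbed at the next scale. The clusters that become seeds are more than $8\Delta$ apart. So their boundaries are disjoint, and lie inside absorbed clusters. The scale thus adds at most $2sn^{1/t}$ boundary edges for each point absorbed at the next scale. A point is absorbed at most $\log n$ times, since the set containing it at least doubles each time. Together with the edges of Lemma~\ref{lem:leader}, the small scales have $O(sn^{1+1/t}\log n)$ edges in expectation, each of weight $O(tW/(\nu n))$.

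A large scale $\Delta$ starts with $O(\Phi W/(\eps\Delta))$ clusters, by the bound on the number of cells at the preceding scale. It therefore has $O(s^2n^{1/t}\Phi W/(\eps\Delta))$ edges. These numbers form a geometric series with sum $O(s^2n^{1/t}\Phi\nu n/\eps)$. There are $O(\log n)$ large scales in the progression, and each has weight $O(s^2n^{1/t}t\Phi W/\eps)$. Since $J$, $\Phi$ and $\nu s$ are all $\poly(\eps^{-1}\log n)$, the stated bounds follow.

\paragraph{Stretch Analysis.} Let $u,v\notin B^+$, and let $\Delta$ be the least scale that is at least $d(u,v)$. Work in its hierarchy. By following leaders, each of $u,v$ reaches the leader of its cell at scale $\Delta$ along a path of length at most $5\eps\Delta+2\eps\Delta\sum_{j\ge0}\Phi^{-j}\le8\eps\Delta$. The two cells are equal or adjacent. Say the cell of $u$ is removed no later than that of $v$, as part of a cluster $y$. Then the cell of $v$ is contained in $y$ or belongs to $\partial y$. By Lemma~\ref{lem:leader}(b), both cell leaders are linked to $\rho(y)$. The cell of $\rho(y)$ is at most $2t-2$ hops from that of $u$, and at most $2t-1$ hops from that of $v$. The resulting path has length at most $(4t-3+O(t\eps))\Delta$, and $\Delta\le(1+\eps)d(u,v)$. This proves Theorem~\ref{thm:gen}.\qed

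\section{Lower Bounds}\label{sec:lb}
We use only the requirement that $X\setminus B^+$ lie in one component of $H\setminus B$. Our attacks are random and independent of $H$, so a $\nu$-reliable spanner must satisfy $\E|B^+\setminus B|\le\nu\,\E|B|$. An edge \emph{survives} if both its endpoints do.

\subsection{Lower Bound on the Size}
\begin{theorem}\label{thm:sizelb}
Every oblivious $\nu$-reliable spanner of any $n$-point metric has size $\Omega(n/\nu)$.
\end{theorem}
\begin{proof}
For $\nu>1/4$, connectivity suffices. Otherwise let each point survive independently with probability $4\nu$, and let $m$ be the size. The number of points outside $B^+$ is at most one more than the number of surviving edges. Hence $4\nu n-1-16\nu^2m\le\nu n$, and $m\ge n/(8\nu)$.
\end{proof}

\subsection{Lower Bound for HST}
\begin{theorem}\label{thm:lb}
For every $k>1$ and $2/n\le\nu\le1/2$, there is a $k$-HST on at most $n$ points for which every oblivious $\nu$-reliable spanner, of any finite stretch, has lightness $\Omega(\nu^{-2}\psi_k)$.
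\end{theorem}
\begin{proof}
Replacing $k$ by $\lceil k\rceil$ changes $\psi_k$ by a constant factor, so let $k\ge2$ be an integer. Put $p=\frac{2\nu}{1+2\nu}\le\frac12$ and $L=\lceil1/p\rceil\le\frac3{2\nu}$. Let $g\ge0$ be the largest integer with $Lk^{3g^2}\le n$. Then $\psi_k=O(\log(2+g))$.

\paragraph{Bounded $g$.} If $g$ is below an absolute constant, we only need the bound $\Omega(\nu^{-2})$. This is the bound of \cite{FGN24}; the following smaller instance gives it throughout our range. It is trivial for $\nu>1/8$. Otherwise take a root of label $1$ with two children, each having $M=\lfloor\frac1{4\nu}\rfloor$ leaves and a label small enough that we get a $k$-HST with $W\le2$. Attack all but one uniformly random leaf of each child. As $\nu|B|\le1/2$, the two survivors must be adjacent with probability at least $1/2$. So some graph in the support has $M^2/2$ or more edges of weight at least $1$.

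\paragraph{The tree.} Now let $g$ be sufficiently large, and put $h=3g^2$. Take a complete $k$-ary tree with levels $0,\dots,h$, whose root has level $h$. Label the nodes of level $i\ge1$ by $k^i$. Give each node of level $0$ the label $1/L$ and $L$ leaves as children. This $k$-HST has $N=Lk^h\le n$ points, and $W\le hk^{h+1}$ by (\ref{eq:mst}).

Let each point survive independently with probability $p$. Then $\nu\,\E|B|=pN/2$. Fix any graph $H$ with $d_H\ge d$ and lightness at most
\[
\phi=\frac{\ln g}{480p^2}.
\]
We show that $\E|B^+\setminus B|\ge0.7pN$ for every valid choice of $B^+$. So a $\nu$-reliable spanner cannot be supported on such graphs, which proves the theorem.

\paragraph{Choosing levels.} Let $E_x$ be the set of edges with exactly one endpoint in the node $x$, and let $e_i$ be the average of $|E_x|$ over the $k^{h-i}$ nodes of level $i$. An edge between points at distance $k^j$ is counted twice at each level $i<j$, and $\sum_{i<j}k^{i+1}\le2k^j$. Hence $\sum_ik^{h-i}e_i\cdot k^{i+1}\le4w(H)$, that is,
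\[
\sum_ie_i\le4\phi h .
\]
Put $b_a=3ga$. For $0\le a<g$, let $c_a$ minimize $e_i$ over $b_a+g\le i<b_a+2g$. Then $\sum_ae_{c_a}\le4\phi h/g=12\phi g$.

Call a node \emph{cut} if it has level at most $h-g$ and no edge of $E_x$ survives. Choose a uniform point $u$, and condition on its survival. This leaves $u$ uniform and the other points independent. Let $x_i$ be the ancestor of $u$ at level $i$. We show that with probability at least $0.8$, some $x_{c_a}$ is cut. Call an edge of $E_{x_{c_a}}$ \emph{$a$-local} if both its endpoints lie in $x_{b_{a+1}}\setminus x_{b_a}$, and \emph{stray} otherwise.

\paragraph{Stray edges.} A stray edge either belongs to $E_{x_{c_a}}$ and has an endpoint in $x_{b_a}$, or belongs to $E_{x_{b_{a+1}}}$ and has an endpoint in $x_{c_a}$. In both cases the smaller node is a uniformly random descendant of the larger one, at least $g$ levels down. So the expected number of stray edges is at most
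\[
k^{-g}\sum_a(e_{c_a}+e_{b_{a+1}})\le4\phi hk^{-g}.
\]
The expected number of those incident to $u$ is at most $\sum_ae_{c_a}/(Lk^{c_a})\le4p\phi hk^{-g}$. An edge incident to $u$ survives with probability $p$, and any other edge with probability $p^2$. So some stray edge survives with probability at most $8p^2\phi hk^{-g}\le2^{-g}g^2\ln g$.

\paragraph{Local edges.} By Markov's inequality, $\sum_a|E_{x_{c_a}}|\le120\phi g$ with probability at least $0.9$. Fix such a $u$, and let $q_a$ be the probability that no $a$-local edge survives. Harris's inequality \cite{Har60} states that decreasing events in a product space are positively correlated. It gives $q_a\ge(1-p^2)^{|E_{x_{c_a}}|}\ge\exp(-2p^2|E_{x_{c_a}}|)$. By convexity,
\[
\sum_aq_a\ge g\,e^{-240p^2\phi}=\sqrt g .
\]
The sets $x_{b_{a+1}}\setminus x_{b_a}$ are disjoint and avoid $u$, so these $g$ events are independent. At least one of them occurs with probability at least $1-e^{-\sqrt g}$.

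\paragraph{Conclusion.} A surviving point $u$ thus lies in a cut node with probability at least $0.9-e^{-\sqrt g}-2^{-g}g^2\ln g\ge0.8$. So in expectation at least $0.8pN$ survivors lie in cut nodes. If one of them is outside $B^+$, then by connectivity all of $X\setminus B^+$ lies in its cut node. Hence at most $Y$ of them are outside $B^+$, where $Y$ is the largest number of survivors in a node of level $h-g$. There are $k^g$ such nodes, each with a binomial number of survivors of mean $\mu=pNk^{-g}\ge1$. Therefore
\[
\E Y\le\sqrt{k^g(\mu^2+\mu)}\le\sqrt{2k^{-g}}\cdot pN\le0.1pN ,
\]
and $\E|B^+\setminus B|\ge0.7pN$, as claimed.
\end{proof}

\begin{thebibliography}{BDMS13}\small
\bibitem[BDMS13]{BDMS13} P.~Bose, V.~Dujmovi\'c, P.~Morin and M.~Smid. Robust geometric spanners. \emph{SIAM J. Comput.}, 42(4), 2013.
\bibitem[BHO19]{BHO19} K.~Buchin, S.~Har-Peled and D.~Ol\'ah. A spanner for the day after. \emph{SoCG}, 2019. arXiv:1811.06898.
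\bibitem[BHO20]{BHO20} K.~Buchin, S.~Har-Peled and D.~Ol\'ah. Sometimes reliable spanners of almost linear size. \emph{ESA}, 2020. arXiv:1912.01547.
\bibitem[BKK+24]{BKK24} S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi and C.~D.~T\'oth. Spanners in planar domains via Steiner spanners and non-Steiner tree covers. arXiv:2404.05045, 2024.
\bibitem[BLW19]{BLW19} G.~Borradaile, H.~Le and C.~Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. \emph{SODA}, 2019. arXiv:1712.05007.
\bibitem[Car62]{Car62} L.~Carleson. Interpolations by bounded analytic functions and the corona problem. \emph{Ann. of Math.}, 76, 1962.
\bibitem[Coh97]{Coh97} E.~Cohen. Size-estimation framework with applications to transitive closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.
\bibitem[DG13]{DG13} D.~Dawson and L.~Gorostiza. Percolation in an ultrametric space. \emph{Electron. J. Probab.}, 18, 2013. arXiv:1006.4400.
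\bibitem[DS93]{DS93} G.~David and S.~Semmes. \emph{Analysis of and on Uniformly Rectifiable Sets}. AMS, 1993.
\bibitem[ES26]{ES26} M.~Elkin and I.~Shabat. Near-optimal almost-Ramsey spanning tree covers, via layered clusterings. arXiv:2612.01837, 2026.
\bibitem[FGN24]{FGN24} A.~Filtser, Y.~Gitlitz and O.~Neiman. Light, reliable spanners. \emph{SoCG}, 2024. Section numbers refer to arXiv:2307.16612.
\bibitem[FL22]{FL22} A.~Filtser and H.~Le. Locality-sensitive orderings and applications to reliable spanners. \emph{STOC}, 2022. arXiv:2101.07428.
\bibitem[Har60]{Har60} T.~E.~Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56, 1960.
\bibitem[HMO21]{HMO21} S.~Har-Peled, M.~Mendel and D.~Ol\'ah. Reliable spanners for metric spaces. \emph{SoCG}, 2021. arXiv:2007.08738.
\bibitem[LST23]{LST23} H.~Le, S.~Solomon and C.~Than. Optimal fault-tolerant spanners in Euclidean and doubling metrics: Breaking the $\Omega(\log n)$ lightness barrier. \emph{FOCS}, 2023.
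\bibitem[NS86]{NS86} C.~M.~Newman and L.~S.~Schulman. One dimensional $1/|j-i|^s$ percolation models: The existence of a transition for $s\le2$. \emph{Comm. Math. Phys.}, 104, 1986.
\bibitem[PS89]{PS89} D.~Peleg and A.~A.~Sch\"affer. Graph spanners. \emph{J. Graph Theory}, 13(1), 1989.
\end{thebibliography}
\end{document}
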